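\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{probs}[thm]{Problems}
\newtheorem{exs}[thm]{Examples}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\SS{\mathbb{S}}
\def\E{\mathcal{E}}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\TC}{TC}

\title[Two-cell complexes and Ganea's condition]{Hopf invariants, two-cell complexes and Ganea's condition for topological complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a simply connected finite complex $X$ such that $\TC(X\times S^k)=\TC(X)$ for every $k\ge1$. This is the largest possible failure of Ganea's condition for topological complexity, and it settles the open case of odd spheres. We also determine the topological complexity of all two-cell complexes in the metastable range, and show that they satisfy Ganea's condition for odd spheres but need not do so for even spheres. These results answer the problems posed by Gonz\'alez, Grant and Vandembroucq.
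\end{abstract}

\maketitle

\section{Introduction}

Farber's topological complexity $\TC(X)$ is the least $n$ for which $X\times X$ has a cover by $n+1$ open sets, each carrying a continuous rule that joins its pairs of points by paths in $X$ \cite{Far}. It is a close relative of the Lusternik--Schnirelmann category $\cat(X)$, and both invariants are normalized here to vanish on contractible spaces. Hopf invariants have been used to compute category since the work of Berstein and Hilton \cite{BH}. Gonz\'alez, Grant and Vandembroucq \cite{GGV} extended the method to sectional category and gave two applications to $\TC$. We sharpen both.

The first concerns two-cell complexes $X=S^p\cup_\alpha e^{q+1}$. Let $h=h(\alpha)\in\pi^s_{q-2p+1}$ be the stable Hopf invariant of $\alpha$. In the metastable range $2p-1<q\le3p-3$, it is shown in \cite{GGV} that $\TC(X)=4$ exactly when $(4+2(-1)^p)h^2\neq0$, and that $\TC(X)\ge3$ if $(2+(-1)^p)h\neq0$. This leaves the case where $p$ is even and $h$ has order~$3$, which is also the exceptional case in \cite{GGV2}. There the answer turns out to depend on the parity of $q$.

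\begin{thm}[Theorem \ref{class}]\label{introclass}
Let $X=S^p\cup_\alpha e^{q+1}$ with $2\le p<q\le3p-2$. Then
\[
\TC(X)=\begin{cases}
2&\text{if $h=0$, or if $q$ is odd and $3h=0$,}\\
4&\text{if $6h^2\ne0$,}\\
3&\text{otherwise.}
\end{cases}
\]
Moreover, $\TC(X\times S^k)=\TC(X)+1$ for every odd $k$.
\end{thm}

In particular there are complexes in the metastable range with $\cat=\TC=2$ and others with $\TC=4$, while $\TC(S^2\cup_{\eta^2}e^5)=3$. This answers \cite[Problem 1.6(a)]{GGV}. The formula is false if $q$ is unrestricted (Proposition~\ref{range}). We do not obtain a classification for $q>3p-2$, nor do we claim that this bound is the last one for which the formula holds.

The second application concerns Ganea's condition
\begin{equation}\label{ganea}
\TC(X\times S^k)=\TC(X)+\TC(S^k),
\end{equation}
where $\TC(S^k)$ is $1$ for $k$ odd and $2$ for $k$ even. Its counterpart for category was disproved by Iwase \cite{Iwase}; see also Stanley \cite{Stanley}. Condition (\ref{ganea}) was proposed by Jessup, Murillo and Parent \cite{JMP}, who verified it for formal rational spaces. The counterexample of \cite[Theorem 1.5]{GGV} has $\TC(X\times S^k)=\TC(X)+1$ for $k$ even. Whether (\ref{ganea}) can fail for odd $k$ is \cite[Problem 1.6(c)]{GGV}. Garc\'ia-Calcines and Vandembroucq \cite{GV} record this as unresolved, and give sufficient conditions for (\ref{ganea}) which apply to many two-cell complexes.

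\begin{thm}[Theorem \ref{main}]\label{intromain}
There is a simply connected finite complex $X$ such that
\[
\TC(X\times S^k)=\TC(X)=8\qquad\text{for all }k\ge1.
\]
\end{thm}

Since $X$ is a retract of $X\times S^k$, the product cannot have a smaller value. For even spheres, the following answers both parts of \cite[Problem 1.6(b)]{GGV} in the negative.

\begin{thm}[Theorem \ref{twocellganea}]
There is a complex $X=S^{12}\cup_\alpha e^{33}$, which lies in the metastable range, with $\TC(X)=3$ and $\TC(X\times S^k)=4$ for all $k\ge1$.
\end{thm}

Theorem~\ref{intromain} combines two known mechanisms. One is Iwase's use of a Hopf invariant that dies under suspension. The other, from \cite{GGV}, plays a Hopf invariant of order~$2$ against the Euler characteristic of an even sphere. Each lowers the product bound by one, and the main task is to apply them in succession without meeting a secondary obstruction. Section~\ref{prelim} fixes notation, and Section~\ref{tools} sets up a geometric form of the product theorem for Hopf invariants which can be iterated in this way. Sections~\ref{twocell} and~\ref{secganea} contain the applications. One upper bound needed for Theorem~\ref{introclass} requires parametrized stable homotopy theory and is postponed to Section~\ref{euler}.

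The following questions remain.

\begin{probs}
\begin{enumerate}[(a)]
\item Determine $\TC(S^p\cup_\alpha e^{q+1})$ for $q>3p-2$.
\item Which two-cell complexes in the metastable range satisfy (\ref{ganea}) for even $k$?
\item Given a finite complex $Y$, is there a finite complex $X$ with $\TC(X\times Y)=\TC(X)$?
\end{enumerate}
\end{probs}

\section{Preliminaries}\label{prelim}

Cones are unreduced. The join $A\circledast B=CA\times B\cup A\times CB$ is the base of the cone $CA\times CB$, and for pointed maps $g_1\circledast g_2\simeq\Sigma(g_1\wedge g_2)$. Stable homotopy classes of maps are denoted by $\{-,-\}$. Elements of homotopy groups of spheres are named as in \cite{Toda}.

As in \cite{GGV}, $G_n(X)\to X$ and $G_n^{\TC}(X)\to X\times X$ are the $(n+1)$-fold fibred joins of the based and free path fibrations. Both have fibre $F_n(X)\simeq\Sigma^n(\Omega X)^{\wedge(n+1)}$. They have sections exactly when $\cat(X)\le n$, respectively $\TC(X)\le n$.

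Let $K$ be a simply connected suspension, $s_0$ the canonical section of $G_1(K)\simeq\Sigma\Omega K\to K$, and $\alpha\in\pi_m(K)$ a class with adjoint $\hat\alpha$. The Hopf invariant $H(\alpha)\in\pi_m(F_1(K))$ is the unique class with image $s_0\alpha-\Sigma\hat\alpha$ in $G_1(K)$. It is additive in $\alpha$, and $H(\alpha\circ g)=H(\alpha)\circ g$ when $g$ is a suspension.

We shall use the following consequence of cellular approximation.
\begin{quote}
$(\dagger)$ Suppose that $A$ has one top cell, of dimension $n$, and $D$ has one bottom cell, of dimension $m$. If the other cells of $A$ have dimension at most $m-2$, and the other cells of $D$ have dimension at least $n+2$, then $\pi_n^s(S^m)\to\{A,D\}$ is an isomorphism. Base points are not counted as cells.
\end{quote}

Let $X=S^p\cup_\alpha e^{q+1}$ with $2\le p<q$. Write $b\colon X\to S^{q+1}$ for the collapse map and $\kappa\colon S^{2p}\to X\wedge X$ for the bottom cell. By $(\dagger)$, the reduced diagonal of $X$ is stably $\kappa\circ h\circ b$ for a unique
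\[
h=h(\alpha)\in\pi_d^s,\qquad d=q-2p+1.
\]
The symmetry of the diagonal gives $h=(-1)^ph$.

If $q\le3p-2$, then $H(\alpha)$ is a map $H_0(\alpha)\colon S^q\to S^{2p-1}$ followed by the inclusion of the bottom sphere of $F_1(S^p)\simeq S^{2p-1}\vee S^{3p-2}\vee S^{3p-2}\vee\cdots$. For $q=3p-2$ this holds because $\alpha$, and hence $H(\alpha)$, has finite order. The class $H_0(\alpha)$ is in the stable range and represents $\pm h$; see \cite{BH} or \cite[Section~1.2]{GV}.

\section{Motion planners and factorizations of Hopf invariants}\label{tools}

\begin{defn}
Let $f=(f_0,f_1)\colon U\to W\times W$ be a map. A \emph{graded planner} along $f$ consists of a bounded \emph{weight} function $w\colon U\to\mathbb N$, with each set $\{w\ge i\}$ closed, and a choice of paths from $f_0(u)$ to $f_1(u)$ which is continuous on each level set of $w$.
\end{defn}

On a level set of a sum of weights, each summand is locally constant. Graded planners for $W_1$ and $W_2$ therefore combine to one for $W_1\times W_2$, and the weights add.

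\begin{lem}\label{planner}
Let $W$ be a finite complex, and let $w$ be the weight of a graded planner along $f\colon U\to W\times W$. If $g\colon W\times W\to U$ satisfies $fg\simeq1$ and $wg\le n$, then $\TC(W)\le n$.
\end{lem}

\begin{proof}
The $n+1$ level sets of $wg$ are locally closed. The chosen paths and the homotopy $fg\simeq1$ give a section of the free path fibration on each of them. Since $W$ is an ANR, these sections extend to open neighbourhoods.
\end{proof}

\begin{lem}\label{avoid}
Let $g_i\colon S_i\to P_i$, $i=1,2$, be maps of finite complexes with $g_1\circledast g_2$ null-homotopic. Then $Cg_1\times Cg_2$ is homotopic, relative to $S_1\circledast S_2$, to a map with values in $P_1\circledast P_2\subset CP_1\times CP_2$.
\end{lem}

\begin{proof}
A null-homotopy gives a second extension of $g_1\circledast g_2$ over $CS_1\times CS_2$. Any two extensions into the contractible space $CP_1\times CP_2$ are homotopic relative to the base.
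\end{proof}

\begin{lem}\label{dominate}
Let $Q=K\cup_\alpha e^{m+1}$, where $K$ is a finite simply connected suspension and $m\ge2$. Suppose that $H(\alpha)$ factors through a map $g\colon S^m\to P$ with $P$ finite. Then there are an unreduced suspension $G$ of a finite connected complex, a map $u\colon P\to G$, and maps
\[
Q\longrightarrow Q'=G\cup_{ug}CS^m\xrightarrow{\ \hat g\ }Q''=G\cup_uCP\longrightarrow Q
\]
with composite homotopic to the identity. Here $\hat g=1_G\cup Cg$.
\end{lem}

\begin{proof}
Let $H\colon S^m\to F_1(Q)$ be the image of $H(\alpha)$, and let $i\colon F_1(Q)\to G_1(Q)$ be the inclusion. By \cite[Remark 3.12 and Example 4.6]{GGV}, the map $G_1(Q)\cup_{iH}CS^m\to Q$ which is the projection on $G_1(Q)$ and is constant on the cone has a homotopy section. We may take $H=u_0g$, and then this map factors through $G_1(Q)\cup_{iu_0}CP$. Replace $G_1(Q)\simeq\Sigma\Omega Q$ by the unreduced suspension of a CW model of $\Omega Q$. By compactness a finite connected subcomplex of that model suffices.
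\end{proof}

We give $Q''$ a \emph{standard weight}. Take the south pole of $G$ as base point. Let $v_1$ be the north pole, $v_2$ the vertex of $CP$, and $\rho\colon Q''\setminus\{v_2\}\to G$ the radial retraction. Put $w=2$ at $v_2$, $w=1$ on $\rho^{-1}(v_1)$, and $w=0$ elsewhere. The sets $\{w\ge i\}$ are closed, and $w\le1$ on $G$. Each level set contracts in $Q''$ to the base point, which may be kept fixed. Travelling through the base point gives a graded planner on $Q''\times Q''$ of weight $w(z)+w(z')$.

We need a similar model for spheres. For $k$ even, let $j\colon S^{k-1}\to G_N=S^{k-1}\cup_2e^k$ be the inclusion, and consider
\begin{equation}\label{sphere}
S^k\longrightarrow N'=G_N\cup_{j\circ2}CS^{k-1}\xrightarrow{\ \hat2\ }N''=G_N\cup_jCS^{k-1}\xrightarrow{\ r\ }S^k.
\end{equation}
The first map is the sphere formed by the two $k$-cells of $N'$, and $r$ collapses the cone. With suitable orientations the composite has degree one.

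Let $\tau$ be the tangent bundle of $S^k$ and $o\in N''$ the vertex of the cone. The Euler class of $r^*\tau$ over $G_N$ is an even multiple of a class in $H^k(G_N;\Z)=\Z/2$, so it vanishes. Hence $r^*\tau$ has a unit section over $N''\setminus\{o\}\simeq G_N$. Shortest geodesics, and half great circles in the direction of this section, give a graded planner along $r\times1\colon N''\times S^k\to S^k\times S^k$ with weight
\[
w_S(x,x')=\begin{cases}0,&x'\neq-r(x),\\1,&x'=-r(x),\ x\ne o,\\2,&x'=-r(x),\ x=o.\end{cases}
\]
For $k$ odd, put $N'=N''=G_N=S^k$, let all maps in (\ref{sphere}) be the identity, and omit $o$. In both cases $w_S\le1$ when $x\in G_N$.

\section{Application: The topological complexity of two-cell complexes}\label{twocell}

Let $X=S^p\cup_\alpha e^{q+1}$ with $2\le p<q$. Let $x_1,x_2\in\{X\times X,X\}$ be the projections, and put $\delta=x_1-x_2$. Products of stable maps are formed using the diagonal, so that $\delta^n\in\{X\times X,X^{\wedge n}\}$. Since $\delta$ vanishes on the diagonal, the usual zero-divisor argument \cite{Far} gives $\TC(X)\ge n$ whenever $\delta^n\ne0$. This is a stable form of the weak topological complexity used in \cite{GV}.

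\begin{prop}\label{lower}
The class $\delta^2$ is nonzero. Furthermore:
\begin{enumerate}[(a)]
\item $\delta^3\ne0$ if $3h\ne0$;
\item $\delta^3\ne0$ if $q$ is even and $2h\ne0$;
\item $\delta^4\ne0$ if $p$ is even, $q\le3p-3$ and $6h^2\ne0$.
\end{enumerate}
\end{prop}

\begin{proof}
The zero-divisors associated with generators of $H^p(X)$ and $H^{q+1}(X)$ have nonzero product, so $\delta^2\ne0$. Put $b_i=bx_i$. Then $x_ix_i=\kappa hb_i$. Since $(1\wedge b)\kappa=0$, we have $x_ib_i=0$, and hence also $x_i^3=0$.

(a) On $X\times S^p$ we have $x_2x_2=0$, so $\delta^3$ restricts to
\[
-(x_1x_1x_2+x_1x_2x_1+x_2x_1x_1).
\]
The three terms differ by cyclic permutations, which have degree one on the bottom cell $S^{3p}$. Thus the restriction comes from $\pm3h\in\pi^s_d\cong\{X\wedge S^p,X^{\wedge3}\}$, where the isomorphism is $(\dagger)$. The quotient map $X\times S^p\to X\wedge S^p$ splits stably, so the restriction is nonzero.

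(b) Composing $\delta^3$ with $1\wedge1\wedge b$ gives
\[
\delta^2(b_1-b_2)=x_2x_2b_1-x_1x_1b_2=\bigl((-1)^{q+1}-1\bigr)(\kappa h\wedge1)\,b_1b_2.
\]
For $q$ even this is $\pm2h$ in $\{X\times X,X\wedge X\wedge S^{q+1}\}$, which is $\pi_d^s$ by $(\dagger)$.

(c) Only the six monomials containing each $x_i$ twice survive in $\delta^4$. As $p$ is even, all permutations have degree one on $S^{4p}$. Hence $\delta^4=\pm6h^2$ in $\{X\times X,X^{\wedge4}\}$, which is $\pi^s_{2d}$ by $(\dagger)$ because $q\le3p-3$.
\end{proof}

The complementary upper bound is proved in Section~\ref{euler}.

\begin{prop}\label{hard}
If $p$ is even, $q$ is odd, $2p-1<q\le3p-3$ and $3h=0$, then $\TC(X)\le2$.
\end{prop}

\begin{thm}\label{class}
For $2\le p<q\le3p-2$, the value $n=\TC(X)$ is given by the formula of Theorem~\ref{introclass}, and $\delta^n\ne0$. For odd $k$ we have $\TC(X\times S^k)=n+1$.
\end{thm}

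\begin{proof}
We always have $\delta^2\neq0$ and $\TC(X)\le2\cat(X)\le4$.

If $h=0$, then $H(\alpha)=0$, so $\cat(X)=1$ and $\TC(X)=2$. Suppose that $h$ has order $3$ and $q$ is odd. Then $p$ is even since $h=(-1)^ph$, and $2p-1<q\le3p-3$. Proposition~\ref{hard} gives $\TC(X)=2$.

If $6h^2\ne0$, then $p$ is even, and $d$ is even by graded commutativity. So $q$ is odd, $q\le3p-3$, and Proposition~\ref{lower}(c) gives $\delta^4\ne0$.

In the remaining cases either $3h\ne0$, or $q$ is even and $h$ has order $3$. Thus $\delta^3\ne0$ by Proposition~\ref{lower}(a) or (b). By \cite[Corollary 4.13(b) and Example 4.9(a)]{GGV}, $\TC(X)\le3$ provided that $(4+2(-1)^p)H_0(\alpha)\circledast H_0(\alpha)=0$. This join is in the stable range and represents $\pm h^2$. The condition holds since $6h^2=0$, and since $2h=0$ when $p$ is odd.

Finally, multiply $\delta^n$ by the analogous class for $S^k$ and restrict to $X\times X\times S^k\times\ast$. The result is the $k$-fold suspension of $\delta^n$, preceded by a stably split quotient map. Therefore
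\begin{equation}\label{plusone}
\TC(X\times S^k)\ge\TC(X)+1\qquad(k\ge1).
\end{equation}
For odd $k$, the product inequality gives equality.
\end{proof}

Let $C_X$ be the cofibre of the diagonal of $X$. We can now remove the exception in \cite[Theorem 1.1]{GGV2}.

\begin{cor}
If $2\le p<q\le3p-3$, then $\TC(X)=\cat(C_X)$.
\end{cor}

\begin{proof}
The cited theorem gives $\cat(C_X)\le\TC(X)$ throughout this range. Since $\delta$ factors through $C_X$, the relation $\delta^n\ne0$ gives $\cat(C_X)\ge n$.
\end{proof}

\begin{exs}
For $p$ even, $h([\iota_p,\iota_p]\circ\xi)$ is $\pm2$ times the stable class of $\xi$. We use the odd-primary elements of \cite{Toda59}.
\begin{enumerate}[(a)]
\item For $\beta_1\in\pi_{10}^s$ of order $3$, the cone of $[\iota_{12},\iota_{12}]\circ\beta_1\in\pi_{33}(S^{12})$ has $\cat=\TC=2$.
\item For $\alpha_1\in\pi_3^s$ of order $3$, the cone of $[\iota_6,\iota_6]\circ\alpha_1\in\pi_{14}(S^6)$ has $\TC=3$. This is the first case left open in \cite{GGV2}.
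\item The element $\beta_1\in\pi_{38}^s$ of order $5$ has nonzero square, so the cone of $[\iota_{40},\iota_{40}]\circ\beta_1\in\pi_{117}(S^{40})$ has $\TC=4$.
\item The cone of $\eta^2\in\pi_4(S^2)$ has $h=\eta$ and $\TC=3$.
\end{enumerate}
\end{exs}

Some restriction on $q$ is necessary in Theorem~\ref{class}.

\begin{prop}\label{range}
There is a complex $X=S^2\cup_\alpha e^{14}$ with $h(\alpha)=0$ and $\TC(X)\ge3$.
\end{prop}

\begin{proof}
The class $\varepsilon'\in\pi_{13}(S^3)$ has $\Sigma^2\varepsilon'=\pm2\nu_5\sigma_8$, which has order $4$ and is stably trivial \cite[Chapter VII]{Toda}. Put $\alpha=\eta_2\circ\varepsilon'$. The cone on $\varepsilon'$ gives a map $X\to\mathbb CP^2$, and naturality of the diagonal shows that $h(\alpha)=0$. Let $\lambda$ be the pull-back of the Hopf line bundle to $X$. The bundle $\mu=\lambda\boxtimes\bar\lambda$ is trivial on the diagonal. If $\TC(X)\le2$, then $3\mu$ therefore has a nowhere zero section.

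Pull $3\mu$ back along $1\times2\colon X\times S^2\to X\times X$. The result is induced from a bundle on $\mathbb CP^2\times S^2$ with Euler number $\pm6$. Its sphere bundle thus has a section off the top cell of $X\times S^2$ with obstruction $\pm6\Sigma^2\varepsilon'\ne0$ in $\pi_{15}(S^5)$. Up to homotopy, any other such section differs from this one only on $e^{14}\times\ast$, by some $\xi\in\pi_{14}(S^5)$. The obstruction changes by the Whitehead product of $\xi$ with the section over $\ast\times S^2$. This product is zero, since the sphere bundle is trivial over $\ast\times S^2$. So there is no global section.
\end{proof}

\section{Application: Ganea's condition for topological complexity}\label{secganea}

\subsection{A two-cell complex}

\begin{thm}\label{twocellganea}
Let $\theta\in\pi_{24}(S^{12})$ be Toda's element with Hopf invariant $\eta_{23}$, and let $X$ be the cone of $\alpha=\theta\circ\bar\nu_{24}\in\pi_{32}(S^{12})$. Then $\TC(X)=3$ and $\TC(X\times S^k)=4$ for all $k\ge1$.
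\end{thm}

\begin{proof}
We use the stable relations $\eta\bar\nu=\nu^3\ne0$ and $\eta\nu=\nu\bar\nu=2\nu^2=0$ from \cite{Toda}. Since $h=\nu^3$ has order $2$, Theorem~\ref{class} gives $\TC(X)=3$. By (\ref{plusone}) it remains to prove $\TC(X\times S^k)\le4$ for $k$ even.

Write $H_0(\alpha)=g_1g_1'=g_2g_2'$, where
\[
(g_1,g_1')=(\nu_{23}^2,\nu_{29}),\qquad(g_2,g_2')=(\eta_{23},\bar\nu_{24}).
\]
The joins $g_1'\circledast g_2'$, $g_1\circledast g_2$ and $g_i\circledast2$ are in the stable range and are null, where $2$ denotes the map of degree two on $S^{k-1}$. Lemma~\ref{dominate}, applied to $g_ig_i'$, factors the identity of $X$ as
\[
X\longrightarrow Q_i\xrightarrow{\ \hat g_i'\ }Q_i'\xrightarrow{\ \hat g_i\ }Q_i''\longrightarrow X,
\]
where each of the three middle spaces is a suspension $G_i$ with one cell attached. The space $Q_1''\times Q_2''\times N''\times S^k$ carries a graded planner for $X\times S^k$ of weight $w(z_1)+w(z_2)+w_S(x,x')$.

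By Lemma~\ref{avoid}, $\hat g_1'\times\hat g_2'$ deforms into $G_1\times Q_2'\cup Q_1'\times G_2$. It therefore suffices to treat the subspace $L\subset Q_1'\times Q_2'\times N'$ where at least one coordinate lies in its subspace $G_1$, $G_2$ or $G_N$. This is obtained from the subspace where at least two coordinates do so by attaching three pieces with disjoint interiors. Each piece is a product of two cones with one of $G_1$, $G_2$, $G_N$.

Apply Lemma~\ref{avoid} on each piece. It deforms $\hat g_1\times\hat g_2\times\hat2$, restricted to $L$, to a map for which at least two coordinates always lie in $G_1$, $G_2$ or $G_N$. The weight at such points is at most $2+1+1$, and Lemma~\ref{planner} applies.
\end{proof}

\subsection{Construction of the main example}

Put $\ell=1535$, $c=1519$ and $m=3053$, so that $c+16=\ell$ and $m+16=2\ell-1$.

\begin{lem}\label{gamma}
There is a suspension $\gamma\colon S^m\to S^c$ with $\Sigma^{17}\gamma=0$ and $i\circ\Sigma^{16}\gamma\ne0$, where $i\colon S^\ell\to S^\ell\cup_2e^{\ell+1}$ is the inclusion.
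\end{lem}

\begin{proof}
Since $\ell+1=3\cdot2^9$, the Hurwitz--Radon construction gives $17$ independent vector fields on $S^\ell$. Hence $[\iota_\ell,\iota_\ell]$ is a $17$-fold suspension \cite{James}. Write it as $\Sigma^{16}\gamma$ with $\gamma$ a suspension. Then $\Sigma^{17}\gamma=0$.

The remaining claim is $[i,i]\ne0$, for which we use Adem's classical argument. If $[i,i]=0$, there is a map $S^\ell\times S^\ell\to S^\ell\cup_2e^{\ell+1}$ which restricts to $i$ on both factors. The cone of its Hopf construction has reduced mod $2$ cohomology in degrees $\ell+1$, $\ell+2$ and $2\ell+2$. The bottom class $z$ satisfies $Sq^{\ell+1}z=z^2\neq0$, by the computation in \cite[Chapter I, \S5]{SE}. The Steenrod algebra is generated by the $Sq^{2^j}$, so one of these must hit the top class. This is impossible, as neither $\ell$ nor $\ell+1$ is a power of $2$.
\end{proof}

Let $\omega\colon S^c\to K=S^{760}\vee S^{760}$ be the Whitehead product of the two inclusions, and let $M=S^2\cup_2e^3$. Define
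\[
Z=K\cup_{\omega\gamma}e^{m+1},\qquad Y=(S^2\times M)^{(4)}=(S^2\vee M)\cup e^4,\qquad T=S^3\times S^3.
\]
The $4$-cell of $Y$ is attached by the Whitehead product of the two bottom cells, which is annihilated by $2$. We regard $T$ as a group, based at its identity.

\begin{thm}\label{main}
Let $A=Z\times T$, $B=Y\times T$ and $X=A\vee B$. Then $\TC(X\times S^k)=\TC(X)=8$ for all $k\ge1$.
\end{thm}

Since $\TC(X)\le\TC(X\times S^k)$, this follows from the next two propositions.

\subsection{The lower bound}

\begin{prop}
$\TC(X)\ge8$.
\end{prop}

\begin{proof}
A path from $a\in A$ to $b\in B$ retracts to a path from $a$ to $\ast$ in $A$ and a path from $\ast$ to $b$ in $B$. Thus $\TC(X)\ge\cat(A\times B)$, as observed by Dranishnikov \cite{Dran}. Write $A\times B=Z\times V$, where $V=Y\times(S^3)^4$ has dimension $16$. Assume for a contradiction that $\cat(Z\times V)\le7$.

Consider the map $Z\to S^{760}\times S^{760}$ induced by $\gamma$ and the inclusion $V\subset S^2\times M\times(S^3)^4$. Let $\mathcal F\to Z$ and $\mathcal G\to V$ be the fibred joins of the pulled-back based path fibrations of the two, respectively six, factors. On the $j$-th member of a categorical cover of $Z\times V$ by eight sets, choose a section of the $j$-th path fibration. A partition of unity then gives a section of $\mathcal F\circledast\mathcal G$ over $Z\times V$.

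Over $S^{760}\times S^{760}$, the join of the two path fibrations is equivalent to the inclusion of $K$. Its fibre $F$ is a wedge of spheres with bottom sphere $S^c$. It has a section $\sigma$ over $K$, and the obstruction to extending $\sigma$ over the top cell generates $\pi_c(F)$. Choose a retraction $F\to S^c$ taking this generator to the identity.

The fibre of $\mathcal F\circledast\mathcal G$ is $(c+15)$-connected, while $\dim(K\times V)=776$. So our section may be assumed to equal $\sigma$ over $K\times V$. Pull it back to $D^{m+1}\times V$, trivialize $\mathcal F$ over the disc, and apply the retraction. This shows that
\[
\gamma\times1\colon S^m\times V\longrightarrow S^c\times V\subset J
\]
extends over $D^{m+1}\times V$, where $J$ is the double mapping cylinder of the projections $S^c\times V\leftarrow S^c\times\mathcal G\to\mathcal G$.

Let $f\colon V\to\Lambda=S^2\wedge M\wedge S^{12}$ be the map to the smash product of the six factors. Its composite with $\mathcal G\to V$ is null-homotopic: at a point with join coordinates $(t_j)$, move the $j$-th factor along the fraction $\min(1,6t_j)$ of its path towards the base point. Consequently $(s,v)\mapsto s\wedge f(v)$ extends to a map $J\to S^c\wedge\Lambda$.

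It follows that $(s,v)\mapsto\gamma(s)\wedge f(v)$ extends over $D^{m+1}\times V$. It is constant on $\ast\times V$, so it is null-homotopic. The connecting map $S^m\wedge V\to\Sigma(S^m\vee V)$ is null, and we conclude that
\[
\gamma\wedge f\colon S^m\wedge V\longrightarrow S^c\wedge\Lambda=S^\ell\cup_2e^{\ell+1}
\]
is null-homotopic.

Now $f$ is the collapse $V\to S^{16}$ followed by the inclusion of the bottom cell of $\Lambda$. The collapse has a section after one suspension, because products split and Whitehead products vanish on suspending. Hence $i\circ\Sigma^{16}\gamma=0$, contrary to Lemma~\ref{gamma}.
\end{proof}

\subsection{The upper bound}

\begin{prop}
$\TC(X\times S^k)\le8$ for all $k\ge1$.
\end{prop}

\begin{proof}
Since $H(\omega\gamma)=H(\omega)\circ\gamma$, Lemma~\ref{dominate} gives $\hat\gamma\colon Z'\to Z''$. For $k$ even, apply the same lemma to $Y$ and the inclusion $g\colon S^3\to P=S^3\cup_2e^4=\Sigma^2\R P^2$. This is possible because the Hopf invariant of the $4$-cell is annihilated by $2$. For $k$ odd, apply it with $P=S^3$ and $g=1$. We obtain $\hat g\colon Y'\to Y''=G_Y\cup CP$, where $G_Y$ is the suspension of a finite complex $L$.

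Define $A',B',X'$ and $A'',B'',X''$ by substituting these spaces for $Z$ and $Y$. Together with (\ref{sphere}), this factors the identity of $(X\times S^k)^2$, up to homotopy, through the product map
\[
\Phi\colon X'\times X'\times N'\times S^k\longrightarrow X''\times X''\times N''\times S^k.
\]
We construct a graded planner on the target, and then deform $\Phi$ into the set of weight at most $8$.

\smallskip\noindent\emph{Step 1: the planner.}
The group $T$ has a graded planner whose weight $w_T(t,t')\le2$ counts the antipodal coordinates of $t$ and $t'$. With the standard weights on $Z''$ and $Y''$, this gives graded planners on $A''\times A''$ and $B''\times B''$. Their weights $w_A,w_B$ are at most $6$. At $(\ast,\ast)$ the weights are zero and the paths are constant.

Regard $X''$ as a subspace of $A''\times B''$, and give the pair $((a,b),(a',b'))$ the weight $w_A(a,a')+w_B(b,b')$. If the initial point lies in $A''$, follow first the path from $a$ to $a'$ and then the path from $b$ to $b'$. If it lies in $B''$, use the opposite order. Let the two paths have durations proportional to $\phi(a)+\phi(a')$ and $\phi(b)+\phi(b')$, where $\phi\ge0$ is continuous and vanishes exactly at the base point. The two rules then agree where both apply, and they define a graded planner in $X''$.

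Project these paths to $X$ and combine them with the planner for $S^k$. Over $A''\times A''$ and $B''\times B''$ the total weight is at most $6+2=8$. Over $A''\times B''$ it is
\begin{equation}\label{weight}
w(z)+n(t)+w(y)+w_S(x,x'),
\end{equation}
where $z\in Z''$, $y\in Y''$, and $n(t)$ counts the coordinates of $t\in T\times T=(S^3)^4$ equal to $-1$. The part over $B''\times A''$ is symmetric.

It suffices to deform $\Phi$ over $A'\times B'$, provided that the deformation is stationary over $(\ast,\ast)$ and keeps the parts over $A'\times\ast$ and $\ast\times B'$ over $A''\times\ast$ and $\ast\times B''$. Indeed, we can then use the symmetric deformation over $B'\times A'$. The homotopy extension property extends both over $A'\times A'$ and $B'\times B'$, with values over $A''\times A''$ and $B''\times B''$ respectively.

\smallskip\noindent\emph{Step 2: the factor of two.}
For $k$ even, $g\circledast2$ is twice a generator of $\pi_{k+3}(\Sigma^kP)=\Z/2$, and so is null. Lemma~\ref{avoid} deforms $\hat g\times\hat2\colon Y'\times N'\to Y''\times N''$ into
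\[
U=Y''\times G_N\ \cup\ G_Y\times N''.
\]
The deformation is stationary on $G_Y\times N'$, so it meets the conditions in Step~1. For $k$ odd, $U=Y''\times N''$ and no deformation is needed.

Put $R=(S^3)^4\times U\times S^k$. Over $A'\times B'$, our map now factors through
\[
\hat\gamma\times1\colon Z'\times R\longrightarrow Z''\times R.
\]
On $U\times S^k$ we have $w(y)+w_S(x,x')\le3$, so (\ref{weight}) is at most $9$ on $Z''\times R$. Equality holds exactly when $z$ is the cone vertex of $Z''$ and the other coordinates lie in one of the following disjoint closed subsets of $R$:
\begin{align*}
E_1&=\{t=(-1,\dots,-1),\ y=v_2,\ x\in G_N,\ x'=-r(x)\},\\
E_2&=\{t=(-1,\dots,-1),\ y=v_1,\ x=o,\ x'=-r(o)\}.
\end{align*}
Here $v_1,v_2$ are the distinguished points of $Y''$, and $E_2$ is empty for $k$ odd.

\smallskip\noindent\emph{Step 3: the suspensions.}
The set $E_1\cong G_N$ has a neighbourhood in $R$ which is the product of $CP$ with the disc bundle of $\R^{12}\oplus r^*\tau$ over $G_N$. This bundle is trivial, since $\R\oplus\tau$ is trivial. The neighbourhood is therefore $E_1\times CL_1$, where $L_1=P\circledast S^{11+k}$. We have
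\[
\gamma\circledast1_{L_1}\simeq\begin{cases}\Sigma^{15+k}\gamma\wedge1_{\R P^2},&k\text{ even},\\ \Sigma^{16+k}\gamma,&k\text{ odd}.\end{cases}
\]
This is null in both cases, because $\Sigma^{17}\gamma=0$.

For $k$ even, the point $E_2$ has a neighbourhood $CL\times D^{12+2k}=CL_2$ in $R$, where $L_2=L\circledast S^{11+2k}$. The map $\gamma\circledast1_{L_2}\simeq\Sigma^{13+2k}\gamma\wedge1_L$ is also null, since $13+2k\ge17$.

Take the two neighbourhoods disjoint, and so small that no coordinate of $t$ equals $1$ on them. Apply Lemma~\ref{avoid} to $\gamma$ and $1_{L_j}$, multiplied by the identity of $E_j$. This deforms $\hat\gamma\times1$ on $CS^m\times CL_j\times E_j$, relative to its boundary, so that it misses the points of weight $9$. Extend by the stationary homotopy elsewhere. The resulting deformation is stationary over $A'\times\ast$ and $\ast\times B'$, and its final map has weight at most $8$. Lemma~\ref{planner} completes the proof.
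\end{proof}

\section{The stable Euler class}\label{euler}

This section proves Proposition~\ref{hard}. Thus $p$ is even, $q$ is odd, $2p-1<q\le3p-3$ and $3h=0$. The stem $d=q-2p+1$ of $h$ is even and positive. The idea is to split the last obstruction into eigenspaces for path reversal. Symmetry disposes of one eigenspace, and the other can be detected with coefficients in which $h$ vanishes.

\subsection{Reduction to a stable problem}

Let $\E$ be the parametrized spectrum over $X\times X$ defined by the fibrewise cofibre sequence
\[
\Sigma^\infty_+G_2^{\TC}(X)\longrightarrow\SS\xrightarrow{\ e\ }\E.
\]
Its fibre is $E=\Sigma^3I^{\wedge3}$, where $I=\Sigma^\infty\Omega X$. We write $H^n(-;\E)$ for $\pi_{-n}$ of the spectrum of sections. The class $e\in H^0(X\times X;\E)$ is the stable cohomotopy Euler class.

A fibration with $r$-connected fibre over a complex of dimension at most $2r+1$ has a section if and only if this class vanishes; see Klein and Williams \cite[Corollary 3.4]{KW}, who credit Becker, Larmore and Crabb. Here $r=3p-2$ and $2q+2\le6p-4$. So we must show that $e=0$.

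Let $D=\SS\cup_he^{d+1}$, and let $\iota\colon\SS\to D\wedge D$ be the bottom cell.

\begin{lem}\label{dies}
The image $\iota_*e\in H^0(X\times X;\E\wedge D\wedge D)$ is zero.
\end{lem}

\begin{proof}
The fibration $G_1(X)\to X$ has a section over $S^p$. Its Euler class therefore comes from the top cell, where it is the stabilized Hopf invariant. This factors through $h$, so it vanishes after smashing with $\SS\to D$. Equivalently, $\SS\to D$ lifts over $X$ to $\Sigma^\infty_+G_1(X)\wedge D$.

Take the external smash square of this lift, and compose with the maps
\[
G_1(X)\times G_1(X)\to G_2(X\times X)\to G_2^{\TC}(X)
\]
over $X\times X$ from \cite[Section 7.2 and Proposition 3.6]{GGV}. This lifts $\iota$ to $\Sigma^\infty_+G_2^{\TC}(X)\wedge D\wedge D$.
\end{proof}

After inverting $3$, the map $\iota$ is split injective, so $e$ is annihilated by a power of~$3$. From now on all spectra are localized at $3$.

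\subsection{The loop space}

Let $R=\Sigma^\infty_+\Omega X\simeq\SS\vee I$, and let $x\in\pi_{p-1}(I)$ be the bottom class. The powers of $x$ form a basis of $\pi_*(\Sigma^\infty_+\Omega S^p)$ over $\pi^s_*$. Since $\alpha$ has finite order, the Adams--Hilton model shows that $H_*(\Omega X)$ is the tensor algebra on $x$ and a class $y$ of degree $q$. The map $\Omega S^p\cup_{\hat\alpha}e^q\to\Omega X$ is a $(p+q-2)$-equivalence.

As $q-1<3(p-1)$, we can write stably
\begin{equation}\label{relation}
\hat\alpha=ax\pm hx^2,\qquad a\in\pi^s_{q-p}.
\end{equation}
The second coefficient is identified by the defining formula for $H(\alpha)$, since the bottom cell of $F_1(S^p)$ maps to a generator of $H_{2p-1}(\Sigma\Omega S^p)$; compare \cite[Section 3]{GGV2}. The class (\ref{relation}) generates the kernel of $\pi_{q-1}(\Sigma^\infty_+\Omega S^p)\to\pi_{q-1}(R)$.

Inversion of loops is an involution $\chi$ of $I$, which splits $I$ into eigenspectra $I^+\vee I^-$. Similarly $\chi^{\wedge3}$ gives a splitting $E=E^+\vee E^-$.

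\begin{lem}\label{plus}
The spectrum $E^+$ is $(5p-3)$-connected. If $D'$ is $\SS$, $D$ or $D\wedge D$, then $h$ annihilates $\pi_n(E^+\wedge D')$ for $n\le5p-2$.
\end{lem}

\begin{proof}
In homology $\chi$ is the antipode. As $|x|$ is odd, it sends $x,x^2,x^3$ to $-x,-x^2,x^3$, and it sends $y$ to $-y$ modulo powers of $x$. These four classes span $H_*(I)$ through degree $3p-3$. Thus $I^+$ is $(3p-4)$-connected, and $\pi_{3p-3}(I^+)$ is generated by the projection of $x^3$.

The spectrum $E^+$ is a wedge of $\Sigma^3(I^+)^{\wedge3}$ and three copies of $\Sigma^3I^+\wedge I^-\wedge I^-$. Hence it is $(5p-3)$-connected, and $\pi_{5p-2}(E^+\wedge D')$ is generated by smash products having $x^3$ as a factor.

It remains to show that $hx^3=0$ in $\pi_*(R)$. Multiply the relation $ax\pm hx^2=0$ by $x$ on the right and on the left. Since $|a|$ and $|x|$ are odd and $|h|$ is even, we obtain
\[
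ax^2\pm hx^3=0,\qquad-ax^2\pm hx^3=0,
\]
with the same choice of sign. Their sum gives $2hx^3=0$, and $2$ is invertible.
\end{proof}

The skeleta of $X$ filter the contractible based path space. This exhibits $\SS$ as a cell $R$-module with cells in dimensions $0$, $p$ and $q+1$. The $p$-cell is attached by $\pm x$. Let $\partial\in\pi_{q-p}(R)$ be the attaching class of the top cell on the $p$-cell.

\begin{lem}\label{fox}
We have $\partial=a'+nhx$ for some $a'\in\pi^s_{q-p}$ and some scalar $n\in\Z_{(3)}$.
\end{lem}

\begin{proof}
Since $q-p<2(p-1)$, we can write $\partial=a'+b'x$. Consecutive boundary maps compose to zero, so $a'x\pm b'x^2=0$ in $\pi_{q-1}(R)$. This expression is therefore a scalar multiple of (\ref{relation}).
\end{proof}

\subsection{The last obstruction}

\begin{proof}[Proof of Proposition \ref{hard}]
Put
\[
C_2=(X\vee X)\cup(S^p\times S^p),\qquad C_3=(X\times S^p)\cup(S^p\times X).
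\]
Since $3h=0$, the fibration $G_2^{\TC}(X)\to X\times X$ has a section over $C_3$, by \cite[Theorem 5.6 and Remark 5.7]{GGV}. So $e$ is the image of some class
\[
\vartheta\in H^0(X\times X,C_3;\E)\cong\pi_{2q+2}(E).
\]

Path reversal is an involution of $G_2^{\TC}(X)$ covering the interchange of the two factors. It preserves $C_3$ and fixes $e$. To find its action on $\pi_{2q+2}(E)$, identify $E$ with the fibre over the centre of the top cell, which is a fixed point. The interchange has degree $(-1)^{q+1}=1$ on this cell, and reversal acts on the fibre by $\chi^{\wedge3}$. After averaging, we may therefore assume that $\vartheta\in\pi_{2q+2}(E^+)$.

Write $\E'=\E\wedge D\wedge D$ and $E'=E\wedge D\wedge D$. By Lemma~\ref{dies}, $\iota_*\vartheta$ is a coboundary from $H^{-1}(C_3;\E')$. The spectrum $E'$ is $(3p-1)$-connected and $\dim C_2=q+1\le3p-2$, so $H^{-1}(C_2;\E')=0$. Thus $\iota_*\vartheta$ is the coboundary of a pair of classes $\xi_1,\xi_2\in\pi_{p+q+2}(E')$, one for each cell of $C_3\setminus C_2$.

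The cell $(R\wedge R)$-module associated with $X\times X$ is the smash square of the one for $X$. Hence this coboundary is $\pm\partial\cdot\xi_1\pm\partial\cdot\xi_2$, where $R$ acts by holonomy through one factor of $X\times X$ in each term. By Lemma~\ref{fox},
\[
\iota_*\vartheta=\sum_{j=1}^2\pm\bigl(a'\xi_j+nh\,(x\cdot\xi_j)\bigr).
\]

We take components in $E^+\wedge D\wedge D$ and use Lemma~\ref{plus}. The component of $\xi_j$ is zero, since $p+q+2<5p-2$, and hence so is that of $a'\xi_j$. The component of $x\cdot\xi_j$ has degree $2p+q+1\le5p-2$, so it is annihilated by $h$. As $\vartheta$ lies in $E^+$, this proves that $\iota_*\vartheta=0$.

Finally, for $D'=\SS$ or $D$, the kernel of
\[
\pi_{2q+2}(E^+\wedge D')\longrightarrow\pi_{2q+2}(E^+\wedge D'\wedge D)
\]
is $h\cdot\pi_{2p+q+1}(E^+\wedge D')$, which is zero by Lemma~\ref{plus}. So $\iota_*$ is injective on $\pi_{2q+2}(E^+)$. Therefore $\vartheta=0$ and $e=0$, and $\TC(X)\le2$.
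\end{proof}

\end{document}
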